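\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\fA{\mathfrak A}
\def\TM{\mathsf M}
\def\abs{\partial^{\mathrm{abs}}}
\def\arv{\partial^{\mathrm{Arv}}}
\def\comat{\mathrm{co}^{\mathrm{mat}}}
\def\bem{\begin{pmatrix}}
\def\eem{\end{pmatrix}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\df}[1]{{\bf #1}}

\title[Spanning is undecidable]{Spanning by Arveson Extreme Points Is Undecidable for Complex Free Spectrahedra}
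\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free spectrahedron is the set of tuples of Hermitian matrices, of all sizes, which satisfy a linear matrix inequality. Evert and Helton proved that a bounded free spectrahedron with real coefficients is the matrix convex hull of its absolute extreme points. With complex coefficients this conclusion sometimes holds and sometimes fails, and the problem is to tell which from the coefficients.

We prove that no algorithm can do so, even when the number of variables and the size of the coefficients are both fixed. In fact no algorithm separates the free spectrahedra which are spanned by their absolute extreme points from those which have none. Consequently there is no computable analog of the Evert--Helton Carath\'eodory bound. The proof combines their theorem with $\mathrm{MIP}^*=\mathrm{RE}$.

We also show that every bounded free basic semialgebraic set is, up to a polynomial embedding, the Arveson boundary of a complex free spectrahedron. Finally, we give a free spectrahedron which has no absolute extreme points but is spanned by Arveson extreme points lying in $\mathrm{II}_1$ factors.
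\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the finite dimensional Krein--Milman problem for free spectrahedra, the dimension free solution sets of linear matrix inequalities (LMIs). The relevant extreme points are the absolute extreme points of Kleski \cite{KLS14}, which are the finite dimensional boundary representations in the sense of Arveson \cite{A69}. If operators on infinite dimensional spaces are admitted, then there are always enough boundary representations \cite{DM05,A08,DK15}. The problem is whether matrices suffice.

Evert and Helton \cite{EH19} proved that they do for every bounded free spectrahedron with real coefficients. For complex coefficients the known results are mixed. The row contractions have no absolute extreme points \cite[Example 6.30]{K19}, \cite{P22}. Passer \cite{P22} found free spectrahedra which are the closed matrix convex hull of their absolute extreme points, but for which the closure cannot be omitted. On the other hand, the free spectrahedron of the Pauli matrices has no real defining LMI and is spanned by one absolute extreme point \cite{EP25}. See \cite{EPS24} for a survey. One would like a test on the coefficients which says when the Evert--Helton theorem holds.

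We prove that there is no such test, see Theorem \ref{thm:main}:

\smallskip
\noindent{\it For a fixed number of variables and a fixed size of coefficients, it is undecidable whether a bounded complex free spectrahedron is the matrix convex hull of its absolute extreme points. This remains so under the promise that otherwise it has no absolute extreme points at all.}
\smallskip

The rest of this section fixes notation and states this result together with two companions, Theorems \ref{thm:universal} and \ref{thm:factor}.

\subsection{Notation and definitions}

All matrices are complex. We write $SM_n^g$ for the $g$-tuples of $n\times n$ Hermitian matrices, $\Tr$ for the trace and $\tau$ for the normalized trace. A \df{symmetry} is a self-adjoint unitary, and $\re T=(T+T^*)/2$. Polynomials are in noncommuting self-adjoint variables, so the adjoint $w^*$ of a word $w$ is its reversal. A variable $T$ which ranges over all square matrices counts as two Hermitian variables, its real and imaginary parts.

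\subsubsection{Matrix convex sets and extreme points}

Let $K\subseteq\bigcup_n SM_n^g$ and put $K(n)=K\cap SM_n^g$. A \df{compression} of $Y$ is a tuple $V^*YV$ with $V$ an isometry. The set $K$ is \df{matrix convex} if it is closed under direct sums and compressions, and $\comat E$ denotes the smallest matrix convex set containing $E$. A tuple
\[
\bem X&\beta\\ \beta^*&\gamma\eem
\]
is a \df{dilation} of $X$, and it is \df{trivial} if $\beta=0$. A point of $K$ is \df{Arveson extreme} if all of its dilations in $K$ are trivial. These points form the \df{Arveson boundary} $\arv K$. It is closed under direct sums and under taking direct summands.

The \df{absolute extreme points} of a matrix convex set $K$ are its irreducible Arveson extreme points. By \cite[Theorem 1.1 (3)]{EHKM18} this agrees with the original definition by matrix convex combinations. We denote the set of them by $\abs K$, and call $K$ \df{spanned} if $K=\comat\abs K$. Thus $K$ is spanned if and only if each of its points is a compression of an Arveson extreme point.

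\subsubsection{Free spectrahedra}

A \df{pencil} of size $d$ is an expression $L(x)=A_0+\sum_{i=1}^gA_ix_i$ with Hermitian $d\times d$ coefficients. Its \df{free spectrahedron} is
\[
\cD_L=\bigcup_n\Big\{X\in SM_n^g\ \Big|\ L(X):=A_0\otimes I_n+\sum_iA_i\otimes X_i\succeq0\Big\}.
\]
The pencil is \df{real} if the $A_i$ are real, \df{monic} if $A_0=I$, and \df{strictly feasible} if $L(x^0)\succ0$ for some $x^0\in\R^g$. A translation and a congruence make a strictly feasible pencil monic, and they do not affect any question about extreme points. We use the following form of the Evert--Helton theorem.

\begin{theorem}[{\cite[Theorem 1.3]{EH19}}]\label{thm:EH}
Let $L$ be a strictly feasible real pencil in $g$ variables with $\cD_L$ bounded. Every $X\in\cD_L(n)$ is a compression of an Arveson extreme point of $\cD_L$ of size at most $2n(g+1)$.
\end{theorem}

\subsection{Spanning is undecidable}

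\begin{theorem}\label{thm:main}
There are an integer $d$ and an algorithm which assigns to each Turing machine $\TM$ a monic pencil $L_\TM$ of size $d$ in $g=800$ variables, with entries in $\Q(i)$, such that $\cD_{L_\TM}$ is bounded and the following hold.
\begin{enumerate}
\item If $\TM$ halts, then $\cD_{L_\TM}=\comat\abs\cD_{L_\TM}$.
\item If $\TM$ does not halt, then $\abs\cD_{L_\TM}=\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:fixed} computes from $\TM$ a polynomial $h_\TM$ of degree at most $28$ in $12$ variables. If $\TM$ halts, then $\re\tau(h_\TM(X))\ge1$ for some tuple of symmetries $X$. Otherwise $\re\tau(h_\TM(X))\le-1$ for all such tuples. Apply Theorem \ref{thm:pencil} to $h_\TM$ with $r=12$ and $k=28$, and make the resulting pencil monic by Lemma \ref{lem:monic}.
\end{proof}

The gap between the two cases covers every version of the spanning problem at once.

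\begin{cor}\label{cor:main}
Consider the monic pencils $L$ over $\Q(i)$ with $g$ and $d$ as in Theorem \ref{thm:main} and with $\cD_L$ bounded.
\begin{enumerate}
\item Each of the following properties is undecidable: $\cD_L$ is spanned; $\comat\abs\cD_L$ is dense in $\cD_L$ at every level; $\abs\cD_L$ is nonempty.
\item There is no computable function $N(L)$ such that every spanned $\cD_L$ has an absolute extreme point of size at most $N(L)$.
\end{enumerate}
\end{cor}

\begin{proof}
For $L_\TM$, each property in (1) is equivalent to the halting of $\TM$. A point is Arveson extreme exactly when it has no nontrivial dilation by one row and column. Hence the existence of an Arveson extreme point of a given size is a first order sentence over $\R$, which is decidable by Tarski's theorem. A function as in (2) would therefore decide the halting problem.
\end{proof}

\subsection{Arveson boundaries are universal}

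Our second result concerns the shape of the Arveson boundary. For a Hermitian matrix valued polynomial $f$ in $g$ variables, put
\[
\cV_f=\bigcup_n\{X\in SM_n^g\mid f(X)\succeq0,\ \|X_i\|\le1\text{ for all }i\}.
\]
No convexity is assumed. Polynomial equations are allowed, since each is a pair of inequalities.

\begin{theorem}\label{thm:universal}
For every $f$ there are a strictly feasible pencil $L$ with $\cD_L$ bounded, and a tuple $\psi$ of Hermitian polynomials, such that
\[
\arv\cD_L=\{(X,\psi(X))\mid X\in\cV_f\}.
\]
In particular, the absolute extreme points of $\cD_L$ correspond exactly to the irreducible points of $\cV_f$.
\end{theorem}

The proof is in Section \ref{sec:universal}. For example, the irreducible finite dimensional unitary representations of any finitely presented group are the absolute extreme points of some free spectrahedron.

\subsection{Spanning in a $\mathrm{II}_1$ factor}

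The row contractions lack absolute extreme points because of a dimension count: their boundary representations are Cuntz isometries, which cannot lie in an algebra with a trace. Our third result shows that obstructions of this kind are not the only ones. Call a tuple of bounded self-adjoint operators an \df{operator Arveson extreme point} of $\cD_L$ if it satisfies $L\succeq0$ and none of its nontrivial dilations does.

\begin{theorem}\label{thm:factor}
There is a strictly feasible pencil $L$ such that $\cD_L$ is bounded and has no absolute extreme points, while every point of $\cD_L$ is a compression of an operator Arveson extreme point whose entries lie in a $\mathrm{II}_1$ factor.
\end{theorem}

The proof is in Section \ref{sec:factor}.

\subsection{Reader's guide}

Section \ref{sec:rank} shows that adding one complex block to an LMI imposes an equality of ranks on its Arveson extreme points. This gives Theorem \ref{thm:universal}. Combined with Theorem \ref{thm:EH}, it also reduces spanning to the question of whether a certain integer valued function takes both signs. Section \ref{sec:trace} makes that function track the trace of a given polynomial. Section \ref{sec:fixed} proves that the sign of such a trace is undecidable for a fixed degree and a fixed number of variables. Section \ref{sec:remarks} contains remarks and describes the sources of the techniques. The appendix has two lemmas on effectivity.

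\section{Rank conditions and the Arveson boundary}\label{sec:rank}

\subsection{Coupling two inequalities}

Let $K$ be matrix convex. Let $F$ and $G$ be Hermitian matrix valued polynomials of sizes $p$ and $q$ which are positive semidefinite on $K$ and positive definite at some $x^0\in K(1)$. Introduce a $p\times q$ array $T$ of new non-Hermitian variables, and set
\[
K[F,G]=\Big\{(X,T)\ \Big|\ X\in K,\ \bem F(X)&T\\T^*&G(X)\eem\succeq0\Big\}.
\]
The block inequality holds if and only if
\begin{equation}\label{eq:angle}
T=F(X)^{1/2}\,C\,G(X)^{1/2}
\end{equation}
for a contraction $C:\ran G(X)\to\ran F(X)$. This contraction is unique, and we call it the \df{angle} of $(X,T)$. We identify $F(X\oplus X')$ with $F(X)\oplus F(X')$ by the canonical shuffle, and similarly for $G$ and $T$.

\begin{lemma}\label{lem:couple}
Let $(X,T)\in K[F,G]$ have angle $C$.
\begin{enumerate}
\item If $(X,T)$ is Arveson extreme, then $C$ is unitary. In particular $\rank F(X)=\rank G(X)$.
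\item If $X\in\arv K$ and $C$ is unitary, then $(X,T)$ is Arveson extreme.
\item Suppose $F$ and $G$ are affine, and $X$ is a compression of some $Y\in K$ with $\rank F(Y)=\rank G(Y)$. Then $(X,T)$ is a compression of $(Y,T_1)\oplus(Y,T_2)$, where both summands lie in $K[F,G]$ and have unitary angles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $C^*C\ne I$. Choose a nonzero $\xi\in\ran G(X)$ with $C^*C+\xi\xi^*\preceq I$, and a unit vector $\eta\in\C^p$. Then
\[
C'=\bem C&0\\ \eta\xi^*&0\eem:\ \ran G(X)\oplus\C^q\to\ran F(X)\oplus\C^p
\]
is a contraction, so it is the angle of a point $(X\oplus x^0,T')\in K[F,G]$. The upper left block of $T'$ is $T$. Its lower left block is $F(x^0)^{1/2}\eta\xi^*G(X)^{1/2}$, which is nonzero. Thus $(X,T)$ has a nontrivial dilation. The case $CC^*\neq I$ is symmetric.

(2) A dilation of $(X,T)$ in $K[F,G]$ has the form $(X\oplus X',T')$, because $X\in\arv K$. By uniqueness in \eqref{eq:angle}, the upper left block of its angle is $C$. A contraction with a unitary upper left block is block diagonal. Hence $T'$ is block diagonal.

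(3) Write $X=V^*YV$ and $V_p=I_p\otimes V$. Since $F$ is affine, $F(X)=V_p^*F(Y)V_p$. So there is an isometry $J_F:\ran F(X)\to\ran F(Y)$ with $J_FF(X)^{1/2}=F(Y)^{1/2}V_p$. Define $J_G$ in the same way, and let $(Y,T')$ be the point with angle $C'=J_FCJ_G^*$. Then $V_p^*T'V_q=T$, so $(X,T)$ is a compression of $(Y,T')$.

The contraction $C'$ acts between spaces of equal dimension. By the singular value decomposition it is the average of two unitaries. If these are the angles of $(Y,T_1)$ and $(Y,T_2)$, then $(Y,T')$ is the compression of $(Y,T_1)\oplus(Y,T_2)$ to the diagonal subspace.
\end{proof}

\subsection{Ranks which can be balanced give spanning}

Let $L=L_0\oplus L_1$ be a strictly feasible real pencil with $\cD_L$ bounded. Let $p$ be the size of $L_0$ and let $s$ be a positive integer. Define
\begin{equation}\label{eq:sharp}
L^\sharp(X,T)=\bem L_0(X)&T\\T^*&I_s\eem\oplus L_1(X).
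\end{equation}
This is a strictly feasible complex pencil with $2ps$ additional Hermitian variables. Its free spectrahedron is $\cD_L[L_0,I_s]$, which is bounded. The \df{excess} of $X\in\cD_L(n)$ is the integer
\[
\kappa(X)=\rank L_0(X)-sn.
\]
It is additive over direct sums.

\begin{prop}\label{prop:balance}
With this notation, the following hold.
\begin{enumerate}
\item If $\kappa>0$ on $\cD_L$, then $\cD_{L^\sharp}$ has no absolute extreme points.
\item If there are $Z^-,Z^+\in\arv\cD_L$ with $\kappa(Z^-)=-1$ and $\kappa(Z^+)>0$, then $\cD_{L^\sharp}$ is spanned.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:couple} (1), an Arveson extreme point $(X,T)$ has $\kappa(X)=0$. This proves (1).

For (2), let $(X,T)\in\cD_{L^\sharp}$. By Theorem \ref{thm:EH}, $X$ is a compression of some $Y\in\arv\cD_L$. Add copies of $Z^+$ to $Y$ as direct summands until the excess is nonnegative, and then add copies of $Z^-$ until it is zero. The result is an Arveson extreme point of $\cD_L$ with excess zero, of which $X$ is a compression. By Lemma \ref{lem:couple} (3) and (2), $(X,T)$ is a compression of an Arveson extreme point of $\cD_{L^\sharp}$.
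\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}\label{sec:universal}

Adjoin the diagonal blocks $1-x_i^2$ to $f$, so that $\cV_f$ is defined by $f(X)\succeq0$ alone. Write $f=\sum_{|w|\le2k}f_w\,w$ with $k\geq1$. Introduce a variable $Z_w$ for each word with $1\le|w|\le2k$, subject to $Z_{w^*}=Z_w^*$, and set $Z_\varnothing=I$. Define
\[
\Delta(Z)=\big(Z_{u^*v}-Z_u^*Z_v\big)_{1\le|u|,|v|\le k},\qquad
E(Z)=\sum_u\Delta(Z)_{uu},\qquad
\hat f(Z)=\sum_wf_w\otimes Z_w.
\]
Choose a tuple $X^0$ of Hermitian contractions for which the matrices $w(X^0)$, $|w|\le k$, are linearly independent. The real parts of the creation operators on the Fock space truncated at length $k$ will do. Put $z^0_w=\tau(w(X^0))$. The Gram matrix $(z^0_{u^*v})_{|u|,|v|\le k}$ is positive definite, and hence so is its Schur complement $\Delta(z^0)$. Fix $c>0$ with $\hat f(z^0)+cE(z^0)I\succ0$, and let
\[
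K=\{Z\mid\Delta(Z)\succeq0,\quad \hat f(Z)+c\,I\otimes E(Z)\succeq0,\quad\|Z_w\|\le2\text{ for all }w\}.
\]

We claim that $K[E,E\oplus E]$ is the required free spectrahedron. The norm bounds are LMIs. Each of the other defining inequalities has the form $A-B^*B\succeq0$ with $A$ affine and $B$ linear, so it is an LMI by the Schur complement. All of them hold strictly at $(z^0,0)$, and the set is bounded.

Suppose $(Z,T)$ is Arveson extreme. Lemma \ref{lem:couple} (1) gives $\rank E(Z)=2\rank E(Z)$. So $E(Z)=0$, which forces $T=0$ and $\Delta(Z)=0$. Put $X_i=Z_{x_i}$. Induction on $|w|$ gives $Z_w=w(X)$, and then $f(X)=\hat f(Z)\succeq0$.

Conversely, let $X\in\cV_f$ and $Z_w=w(X)$. Then $Z\in K$ and $\Delta(Z)=0$. Let $Z'\in K$ be a dilation of $Z$, and let $\beta_w$ be the upper right block of $Z'_w$. The upper left block of $\Delta(Z')_{uu}\succeq0$ is $-\beta_{u^*}\beta_{u^*}^*$. Hence $Z'_u$ is block diagonal whenever $|u|\le k$. It follows that the upper left block of $\Delta(Z')$ vanishes and that its upper right block is $(\beta_{u^*v})$. Since $\Delta(Z')\succeq0$, every $\beta_w$ is zero. Thus $Z\in\arv K$. The angle of $(Z,0)$ is the unitary between two zero spaces, so $(Z,0)$ is Arveson extreme by Lemma \ref{lem:couple} (2).

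The tuple $\psi$ consists of the real and imaginary parts of the words of lengths $2,\dots,2k$ that serve as coordinates, followed by zeros. \qed

\section{From traces to ranks}\label{sec:trace}

\subsection{Sums of four projections}

The next lemma converts a gain in trace into a saving in rank.

\begin{lemma}\label{lem:four}
Let $B$ be an $n\times n$ Hermitian contraction with $\Tr B\ge1$. There are projections $Y_1,\dots,Y_4$ of size $n$ with
\[
\sum_jY_j\succeq2I-B\qquad\text{and}\qquad\sum_j\rank Y_j=2n-1.
\]
\end{lemma}

\begin{proof}
Replacing $B$ by $(1-t)B-tI\preceq B$ for a suitable $t\in[0,1]$, we may assume $\Tr B=1$. Order the eigenvalues $b_1,\dots,b_n$ as follows. If the sum of those already chosen is at most $1$, take a nonnegative one next; otherwise take a negative one. This is always possible because the total is $1$, and it keeps all partial sums in $[0,2]$. Hence the numbers $t_j=1-b_1-\dots-b_j$ lie in $[-1,1]$, with $t_0=1$ and $t_n=0$.

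Let $e_1,\dots,e_n$ be the corresponding orthonormal eigenvectors. For $1\le j<n$, the two rank one projections onto
\[
\sqrt{(1+t_j)/2}\;e_j\pm\sqrt{(1-t_j)/2}\;e_{j+1}
\]
have sum $(1+t_j)e_je_j^*+(1-t_j)e_{j+1}e_{j+1}^*$. Make them summands of $Y_1$ and $Y_2$ when $j$ is odd, and of $Y_3$ and $Y_4$ when $j$ is even. Finally add $e_ne_n^*$ to $Y_1$ if $n$ is odd, and to $Y_3$ if $n$ is even. The summands of each $Y_j$ are mutually orthogonal, and there are $2n-1$ in all. The sum $Y_1+\dots+Y_4$ is diagonal with entries $2+t_j-t_{j-1}=2-b_j$.
\end{proof}

\subsection{The free spectrahedron of a polynomial}

\begin{theorem}\label{thm:pencil}
Fix $r,k\ge1$. From a polynomial $h$ with rational coefficients, of degree at most $k$ in $r$ variables, one can compute a pencil $L^\sharp$ over $\Q(i)$ in $r+4+4(r+2)^2$ variables and a rational point at which it is positive definite. The size of $L^\sharp$ depends only on $r$ and $k$, the set $\cD_{L^\sharp}$ is bounded, and the following hold.
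\begin{enumerate}
\item If $\re\tau(h(X))\ge1$ for some tuple $X$ of symmetry matrices, then $\cD_{L^\sharp}$ is spanned.
\item If $\re\tau(h(X))<0$ for every tuple $X$ of symmetry matrices, then $\cD_{L^\sharp}$ has no absolute extreme points.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be the set of words of length at most $k$. Write $h=\sum_{w\in W}c_ww$ and put
\[
c=\sum_w|c_w|,\qquad\Lambda=c^2|W|+c+1,\qquad\varepsilon=\frac1{2kc+\Lambda|W|}.
\]
Every nonempty $w\in W$ factors uniquely as $w=x_iv$. For $X\in SM_n^r$ and $\xi=(\xi_w)_{w\in W}$ with $\xi_w\in\C^n$, set
\[
\Phi_X(\xi)=\sum_{w}c_w\re\langle\xi_w,\xi_\varnothing\rangle+\Lambda\sum_{w=x_iv}\Big(\|\xi_w\|^2-2\re\langle X_i\xi_v,\xi_w\rangle+\|\xi_v\|^2\Big).
\]
Consider the following conditions on $(X,Y)=(X_1,\dots,X_r,Y_1,\dots,Y_4)$:
\begin{gather}
-I\preceq X_i\preceq I,\qquad0\preceq Y_j\preceq I,\label{eq:box}\\
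\Big\langle\Big(\sum_jY_j-2I\Big)\xi_\varnothing,\xi_\varnothing\Big\rangle+\varepsilon\,\Phi_X(\xi)\ge0\quad\text{for all }\xi.\label{eq:big}
\end{gather}
The form in \eqref{eq:big} is the quadratic form of a real pencil of size $|W|$ with rational entries. So these conditions define a bounded set $\cD_L$ with $L=L_0\oplus L_1$ real. Here we take
\[
L_0=\bigoplus_i\big((1+X_i)\oplus(1-X_i)\big)\oplus\bigoplus_jY_j,
\]
and $L_1$ consists of the remaining blocks. Since $\Phi_0(\xi)\ge(\Lambda-c)\sum_w\|\xi_w\|^2$, the pencil $L$ is positive definite at $X=0$, $Y_j=3/4$.

Define $L^\sharp$ by \eqref{eq:sharp} with $p=2r+4$ and $s=r+2$. It has the stated number of variables. At level $n$ the excess is
\begin{equation}\label{eq:excess}
\kappa(X,Y)=\rho+\sum_j\rank Y_j-2n,\qquad\text{where }\rho=\sum_i\rank(I-X_i^2).
\end{equation}

(1) First let $X$ be any tuple of symmetries. For $w=x_iv$ put $\eta_w=\xi_w-X_i\xi_v$. The terms of the second sum in $\Phi_X$ are then $\|\eta_w\|^2$. Also $\|\xi_w-w(X)\xi_\varnothing\|\le\sum_u\|\eta_u\|$ for every $w$. Therefore
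\[
\Phi_X(\xi)\ge\langle\re h(X)\,\xi_\varnothing,\xi_\varnothing\rangle+\sum_u\big(\Lambda\|\eta_u\|^2-c\|\xi_\varnothing\|\,\|\eta_u\|\big).
\]
The last sum is at least $-|W|c^2\|\xi_\varnothing\|^2/(4\Lambda)\ge-\frac12\|\xi_\varnothing\|^2$. Thus, for symmetries $X$, condition \eqref{eq:big} holds whenever
\begin{equation}\label{eq:enough}
\sum_jY_j\succeq2I-B,\qquad\text{where }B=\varepsilon\big(\re h(X)-\tfrac12I\big).
\end{equation}
Note that $\|B\|\le\varepsilon(c+\frac12)\le1$.

Now take $X$ with $\re\tau(h(X))\ge1$. Then $\tau(B)>0$, so after replacing $X$ by a direct sum of copies of itself we have $\Tr B\ge1$. Lemma \ref{lem:four} gives projections $Y_j$ such that $Z^-=(X,Y)$ lies in $\cD_L$ and $\kappa(Z^-)=-1$. The scalar point $Z^+$ with all coordinates equal to $1$ also satisfies \eqref{eq:enough}, and $\kappa(Z^+)=2$.

At both points the $X_i$ and the $2Y_j-I$ are symmetries. A symmetry has no nontrivial contractive dilation, so $Z^\pm\in\arv\cD_L$ by \eqref{eq:box}. Proposition \ref{prop:balance} (2) applies.

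(2) Let $(X,Y)\in\cD_L(n)$. Substitute $\xi_w=w(X)\xi_\varnothing$ in \eqref{eq:big} and sum over $\xi_\varnothing$ in an orthonormal basis. The term $w=x_iv$ of the second sum in $\Phi_X$ contributes $\Tr\big(v(X)^*(I-X_i^2)v(X)\big)\le\rho$. Hence
\[
\sum_j\Tr Y_j-2n\ge-\varepsilon\big(\re\Tr h(X)+\Lambda|W|\rho\big).
\]
Let $\hat X_i$ be the symmetry which equals $X_i$ on $\ker(I-X_i^2)$ and is the identity on the orthogonal complement. Then $X_i-\hat X_i$ has norm at most $2$ and rank at most $\rho$. Replacing one letter at a time gives $|\Tr h(X)-\Tr h(\hat X)|\le2kc\rho$. By the choice of $\varepsilon$,
\[
\sum_j\Tr Y_j-2n\ge-\varepsilon\re\Tr h(\hat X)-\rho.
\]
Since $\rank Y_j\ge\Tr Y_j$, equation \eqref{eq:excess} gives $\kappa(X,Y)\ge-\varepsilon\re\Tr h(\hat X)>0$. Proposition \ref{prop:balance} (1) applies.
\end{proof}

\section{Trace inequalities of fixed size}\label{sec:fixed}

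This section supplies the remaining ingredient of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:fixed}
There is an algorithm which assigns to each Turing machine $\TM$ a polynomial $h_\TM$ with rational coefficients, of degree at most $28$ in $12$ variables, such that the following hold.
\begin{enumerate}
\item If $\TM$ halts, then $\re\tau(h_\TM(X))\ge1$ for some tuple $X$ of symmetry matrices.
\item If $\TM$ does not halt, then $\re\tau(h_\TM(X))\le-1$ for every tuple $X$ of symmetry matrices.
\end{enumerate}
\end{theorem}

We start from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen. A \df{game} consists of a finite set $Q$ of questions, answers $1,\dots,A$, a rational probability distribution $\mu$ on $Q^2$, and a set of winning quadruples $(x,y,\alpha,\beta)$. For positive semidefinite matrices $P^x_\alpha$ of a common size with $\sum_\alpha P^x_\alpha\preceq I$ for each $x$, put
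\[
\omega(P)=\sum_{(x,y,\alpha,\beta)\text{ winning}}\mu(x,y)\,\tau(P^x_\alpha P^y_\beta).
\]

\begin{theorem}[\cite{JNVWY}]\label{thm:MIP}
One can compute from $\TM$ a game with the following properties. If $\TM$ halts, then $\omega(P)\ge7/8$ for some projections $P^x_\alpha$ with $\sum_\alpha P_\alpha^x=I$. If $\TM$ does not halt, then $\omega(P)\le1/2$ for all $P$.
\end{theorem}

The usual statement, see \cite[Theorem 3.4]{GH20}, is that the synchronous value is $1$ in the first case and the entangled value is at most $1/2$ in the second. It implies the one above. Indeed, the synchronous value is the supremum of $\omega$ over projective families \cite[Theorem 3.6]{KPS18}. Also $\omega(P)$ is at most the winning probability of players who share a maximally entangled state and measure with $P^x$ and the transpose of $P^y$, completed to POVMs.

We fix $\TM$ and its game. We first reduce the number of variables and then reduce the degree.

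\subsection{Five letters suffice}

Let $\ell_1,\ell_2$ be symmetries and let $q,e$ be projections. Put $\ell_3=q$, $\ell_4=1-q$, $\ell_5=e$ and $u=\ell_1\ell_2$. Label the pairs $(x,\alpha)$ bijectively by integers $j(x,\alpha)\in\{0,\dots,J-1\}$, where $J=|Q|A$. Define
\[
q_{x,\alpha}=u^{-j(x,\alpha)}\,q\,u^{j(x,\alpha)},\qquad
c_{x,\alpha}=q_{x,\alpha}(1-q_{x,\alpha-1})\cdots(1-q_{x,1}).
\]
Each $c_{x,\alpha}$ is a product of the \df{letters} $\ell_1,\dots,\ell_4$.

Let $N$ be a common denominator of $\mu$. Form a list $C_1,C_2,\dots$ which contains $N\mu(x,y)$ copies of the product $c_{x,\alpha}\,e\,c_{y,\beta}^*$ for each winning quadruple. If the list is empty, then $\TM$ does not halt and we take $h_\TM=-1$. Otherwise set
\[
f=\sum_jC_jC_j^*-\tfrac34Ne,\qquad\delta=\frac1{24J}.
\]

\begin{lemma}\label{lem:letters}
If $\TM$ halts, then $\tau(f)\ge3\delta$ for some matrices $\ell_1,\ell_2,q,e$. Otherwise $\tau(f)\le0$ for all such matrices.
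\end{lemma}

\begin{proof}
The $q_{x,\alpha}$ are projections, so telescoping gives $\sum_\alpha c_{x,\alpha}^*c_{x,\alpha}\preceq I$. If $e=0$, then $f=0$. Otherwise regard $P^x_\alpha=e\,c_{x,\alpha}^*c_{x,\alpha}\,e$ as a matrix on $\ran e$. For $C=c_{x,\alpha}ec_{y,\beta}^*$ we have $\Tr CC^*=\Tr P^x_\alpha P^y_\beta$. Hence
\begin{equation}\label{eq:value}
\tau(f)=N\,\tau(e)\,\big(\omega(P)-\tfrac34\big).
\end{equation}
This proves the second assertion.

If $\TM$ halts, take projections $P^x_\alpha$ on $\C^n$ as in Theorem \ref{thm:MIP}. On $\ell^2(\Z/J)\otimes\C^n$, let $\ell_1$ and $\ell_2$ act by the reflections $t\mapsto-t$ and $t\mapsto-t-1$, so that $u$ is the shift $t\mapsto t+1$. Let $q$ be block diagonal with block $P^x_\alpha$ at position $j(x,\alpha)$, and let $e$ be the projection onto position $0$. Then $c_{x,\alpha}$ is block diagonal with block $P^x_\alpha$ at position $0$. So \eqref{eq:value} gives $\tau(f)\ge N/(8J)\geq3\delta$.
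\end{proof}

\subsection{A clock evaluates long products}

We now store the list $C_1,C_2,\dots$ in one rational number. For each product $\ell_{i_p}\cdots\ell_{i_1}$ in the list, write the digits $i_1,\dots,i_p,6$. Concatenating gives a string $d_0d_1\cdots d_{m-1}$ with $d_{m-1}=6$. Its indices will be read modulo $m$. Define $H_0=I$ and
\[
H_{t+1}=\ell_{d_t}H_t\ell_{d_t}\ \text{ if }d_t\le5,\qquad H_{t+1}=I\ \text{ if }d_t=6.
\]
Then
\begin{equation}\label{eq:history}
\sum_{t:\,d_t=6}H_t=\sum_jC_jC_j^*.
\end{equation}
Let $\lambda_t$ be the rational number with periodic octal expansion $0.d_td_{t+1}d_{t+2}\ldots$. Thus
\[
0<\lambda_t<1,\qquad8\lambda_t=d_t+\lambda_{t+1}.
\]
Let $b_1,\dots,b_6$ be the polynomials of degree $5$ with $b_i(j)=\delta_{ij}$ for $j=1,\dots,6$.

Given symmetries $X_1,\dots,X_{12}$ on any Hilbert space, put
\[
\ell_1=X_1,\quad\ell_2=X_2,\quad q=\tfrac12(1+X_3),\quad e=\tfrac12(1+X_4),\quad a=X_5X_6,
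\]
and $y_i=\frac12(X_7X_{7+i}+X_{7+i}X_7)$ for $i=1,\dots,5$. Then $a$ is unitary and the $y_i$ are self-adjoint contractions. Set
\[
\nu=\tfrac{m-1}2(1+y_1),\quad z=\tfrac12(1+y_2),\quad\theta=y_3,\quad D=6y_4,\quad H=y_5,
\]
so that $0\preceq\nu\preceq m-1$ and $0\preceq z\preceq1$. The \df{clock relations} are
\begin{gather}
\theta^2=\theta,\qquad\nu\theta=(m-1)\theta,\qquad a^*\nu a=\nu+1-m\theta,\label{eq:R1}\\
\prod_{i=1}^6(D-i)=0,\qquad D\nu=\nu D,\qquad a^*za=8z-D,\qquad z\theta=\lambda_{m-1}\theta,\label{eq:R2}\\
\ell_ia=a\ell_i,\qquad\ell_i\nu=\nu\ell_i\quad(1\le i\le5),\qquad a^*Ha=\sum_{i=1}^5\ell_iH\ell_i\,b_i(D)+b_6(D).\label{eq:R3}
\end{gather}
They are polynomial equations of degree at most $14$ in the $X_i$, with rational coefficients.

\begin{lemma}\label{lem:clock}
The clock relations have the following properties.
\begin{enumerate}
\item They imply that $E:=\sum_{j=0}^{m-1}a^jHb_6(D)\,a^{*j}-\sum_jC_jC_j^*$ is zero.
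\item Given matrices $\ell_1,\ell_2,q,e$, there is a matrix solution in which these four are replaced by their tensor products with $I_{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:R1}, $\theta$ is a projection commuting with $\nu$. On $\ran(1-\theta)$ we have $\nu+1=a^*\nu a\preceq m-1$. So the spectrum of $\nu$ lies in $[0,m-2]\cup\{m-1\}$, and $\theta$ is the spectral projection at $m-1$. If $t\le m-2$ is in the spectrum, then so is $t+1$, because $a^*\nu a$ is unitarily equivalent to $\nu$. Iterating shows that the spectrum is contained in $\{0,\dots,m-1\}$.

Let $e_t$ be the spectral projections of $\nu$. The last equation in \eqref{eq:R1} now gives $ae_ta^*=e_{t+1}$, with indices modulo $m$.

Suppose $ze_t=\lambda_te_t$; this holds for $t=m-1$ by \eqref{eq:R2}. The operator $D$ commutes with $e_t$ and has spectrum in $\{1,\dots,6\}$. If $\xi\in\ran e_t$ is a unit vector with $D\xi=i\xi$, then
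\[
\langle za\xi,a\xi\rangle=8\lambda_t-i=\lambda_{t+1}+d_t-i.
\]
This number lies in $[0,1]$, and $0<\lambda_{t+1}<1$. So $i=d_t$. Hence $De_t=d_te_t$ and $a^*zae_t=\lambda_{t+1}e_t$, and the latter says $ze_{t+1}=\lambda_{t+1}e_{t+1}$. By induction, $De_t=d_te_t$ for all $t$.

The letters, and therefore the $H_t$, commute with $a$ and with every $e_t$. Multiplying the last equation in \eqref{eq:R3} on the right by $e_t$ gives
\[
a^*Hae_t=\ell_{d_t}He_t\ell_{d_t}\ \text{ if }d_t\le5,\qquad a^*Hae_t=e_t\ \text{ if }d_t=6.
\]
The case $t=m-1$ yields $He_0=e_0$, and induction yields $He_t=H_te_t$ for all $t$. Thus $Hb_6(D)=\sum_{d_t=6}H_te_t$. Since $\sum_{j=0}^{m-1}a^je_ta^{*j}=I$, the claim follows from \eqref{eq:history}.

(2) Tensor the given space with $\ell^2(\Z/m)$, and let $e_t$ be the projection onto position $t$. Let $a$ be the shift $t\mapsto t+1$, which is a product of two reflections. Put
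\[
\nu=\sum_{t=0}^{m-1}te_t,\quad\theta=e_{m-1},\quad D=\sum_td_te_t,\quad z=\sum_t\lambda_te_t,\quad H=\sum_tH_te_t.
\]
These satisfy the relations, and the corresponding $y_i$ are Hermitian contractions. Now tensor everything with $I_2$, and take
\[
X_7=\bem I&0\\0&-I\eem,\qquad X_{7+i}=\bem y_i&(I-y_i^2)^{1/2}\\(I-y_i^2)^{1/2}&-y_i\eem.
\]
These are symmetries, and $\frac12(X_7X_{7+i}+X_{7+i}X_7)=y_i\oplus y_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

Write the clock relations as $R_l=0$, and put
\[
S=\sum_lR_l^*R_l,\qquad f_0=mHb_6(D)-\tfrac34Ne.
\]
Both have degree at most $28$. Since $a$ is unitary, every tuple of symmetry matrices satisfies
\begin{equation}\label{eq:f0}
\tau(f_0)=\tau(f)+\tau(E),
\end{equation}
whether or not the relations hold.

Let $\fA$ be the universal $C^*$-algebra generated by $12$ symmetries. Apply Lemma \ref{lem:clock} (1) to a faithful representation of the quotient of $\fA$ by the closed two-sided ideal generated by the $R_l$. It shows that $E$ belongs to this ideal. So there are finitely many polynomials $u_j,v_j$ over $\Q(i)$ and indices $l_j$ with
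\[
\Big\|E-\sum_ju_jR_{l_j}v_j\Big\|_\fA<\delta/2.
\]
This inequality is decidable by Lemma \ref{lem:norm}, so such data can be found by exhaustive search. Compute a rational $\gamma\ge\sum_j\|u_j\|_\fA\|v_j\|_\fA$ and put $\Gamma=\gamma^2/(2\delta)$. By the Cauchy--Schwarz inequality, every tuple of symmetry matrices satisfies
\begin{equation}\label{eq:penalty}
|\tau(E)|\le\delta/2+\gamma\,\tau(S)^{1/2}\le\delta+\Gamma\tau(S).
\end{equation}
Define
\[
h_\TM=\delta^{-1}(f_0-\Gamma S-2\delta).
\]

If $\TM$ halts, Lemmas \ref{lem:letters} and \ref{lem:clock} give symmetry matrices with $S=0$, $E=0$ and $\tau(f)\ge3\delta$. Then $\tau(h_\TM)\ge1$ by \eqref{eq:f0}. If $\TM$ does not halt, then $\tau(f)\le0$ for all symmetry matrices, so \eqref{eq:f0} and \eqref{eq:penalty} give $\re\tau(h_\TM)\le-1$. \qed

\subsection{Proof of Theorem \ref{thm:factor}}\label{sec:factor}

We first find a machine $\TM$ which does not halt and a tracial state $\varphi$ on $\fA$ with $\varphi(\re h_\TM)\ge1$. By the minimax theorem, the maximum of $\varphi(\re h_\TM)$ over tracial states is the infimum, over self-adjoint sums of commutators $b$, of the top of the spectrum of $\re h_\TM+b$. So this maximum is less than $1$ exactly when
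\[
\|\re h_\TM+b+t\|_\fA<1+t
\]
for some rational $t$ and some self-adjoint sum $b$ of commutators of polynomials over $\Q(i)$. By Lemma \ref{lem:norm}, the machines with this property can be enumerated. None of them halts, by Theorem \ref{thm:fixed} (1). The machines which do not halt cannot be enumerated, so the required $\TM$ and $\varphi$ exist.

Let $L$ and $L^\sharp$ be the pencils constructed from $h=h_\TM$ in the proof of Theorem \ref{thm:pencil}. Then $\cD_{L^\sharp}$ has no absolute extreme points. We show that it has the other required property.

The von Neumann algebra generated by the GNS representation of $\varphi$ embeds, with its trace, in a $\mathrm{II}_1$ factor $\cN$. So there are symmetries $X_i\in\cN$ for which the operator $B$ in \eqref{eq:enough} has $\tau(B)>0$. Take a maximal abelian subalgebra containing $B$. In it, split the identity into $n$ projections $p_1,\dots,p_n$ of trace $1/n$, in increasing order of the values of $B$. If $b_j$ is the bottom of the spectrum of $B$ on $\ran p_j$, then
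\[
B\succeq B_0:=\sum_jb_jp_j,\qquad\sum_jb_j\ge n\tau(B)-2.
\]
Choose $n$ so large that $\sum_jb_j\ge1$. Write $\cN=M_n(\cM)$, with $\cM$ a $\mathrm{II}_1$ factor and the $p_j$ the diagonal matrix units.

Apply Lemma \ref{lem:four} to $B_0\in M_n(\C)$. The derivation of \eqref{eq:enough} is valid on any Hilbert space, so we obtain an operator Arveson extreme point $Z^-=(X,Y)$ of $\cD_L$ with entries in $M_n(\cM)$. Define the rank of a matrix over $\cM$ as the value of $\Tr\otimes\tau$ on its range projection. Then $\kappa(Z^-)=-1$.

Now let $(U,T)\in\cD_{L^\sharp}$, and let $\hat U\in\arv\cD_L$ be a dilation of $U$ given by Theorem \ref{thm:EH}. The tuple $\hat U\otimes I_\cM$ is an operator Arveson extreme point, since a nontrivial dilation of it would compress to a nontrivial matrix dilation of $\hat U$. Adding copies of $Z^+\otimes I_\cM$ and $Z^-$ as in Proposition \ref{prop:balance}, we obtain an operator Arveson extreme point $U'$ over $\cM$ with $\kappa(U')=0$.

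Form the contraction $C'$ for $\hat U$ as in the proof of Lemma \ref{lem:couple} (3), tensor it with $I_\cM$, and extend it by zero on the added summands. This is a contraction over $\cM$ between two projections of equal trace. Since $\cM$ is a finite factor, the polar decomposition shows that it is the average of two partial isometries over $\cM$ from the one projection onto the other. Let $(U',T_1)$ and $(U',T_2)$ have these as angles. The proof of Lemma \ref{lem:couple} (2) applies to operators, with ranges replaced by their closures. Hence $(U',T_1)\oplus(U',T_2)$ is an operator Arveson extreme point. Its entries lie in a matrix algebra over $\cM$, and $(U,T)$ is a compression of it. \qed

\section{Remarks}\label{sec:remarks}

\subsection{Carath\'eodory bounds}

For real pencils, the bound $2n(g+1)$ of Theorem \ref{thm:EH} does not involve the coefficients. When $\TM$ halts, the proof of Proposition \ref{prop:balance} still gives a bound of the form $C_\TM\,n$ for $\cD_{L_\TM}$. The constant reflects the size of the point $Z^-$, and by Corollary \ref{cor:main} it has no computable upper bound.

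The dependence on $\TM$ is confined to the real inequality \eqref{eq:big}. The only block of $L^\sharp$ which is not real is the first block in \eqref{eq:sharp}. It has size $42$ and is the same for every machine. We have not tried to reduce the constants $g$ and $d$, and we do not know the least number of variables for which spanning is undecidable.

\subsection{Sources of the techniques}

Lemma \ref{lem:couple} (1) abstracts the dimension count in Passer's analysis of row contractions \cite{P22}. In Proposition \ref{prop:balance} the count can be corrected by adding direct summands, and this is what produces spanned examples. The set $K$ in Section \ref{sec:universal} is a modified noncommutative moment relaxation as in \cite{PNA10}. In the other direction to Theorem \ref{thm:universal}, Evert \cite{E20} showed that the Arveson boundary of a free quadrilateral is given by a noncommutative variety. The form $\Phi_X$ is a version of the linearization trick \cite{HT05}. The overlapping $2\times2$ blocks in Lemma \ref{lem:four} are a familiar device in the study of sums of projections; see \cite{KRS02} for that subject.

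Goldbring and Hart \cite{GH20} deduced from $\mathrm{MIP}^*=\mathrm{RE}$ that matricial moments cannot be computed when the number of variables is allowed to grow. Fu, Miller and Slofstra \cite{FMS21} proved that exact membership is undecidable for quantum correlations of a fixed size. Our argument needs a fixed size together with a gap and a matrix witness on the halting side, which is the reason for Theorem \ref{thm:fixed}. Its clock is in the spirit of the history constructions of Feynman and Kitaev. Storing the input in the digits of a parameter is an idea used in \cite{CPW15}. The enumeration in Section \ref{sec:factor} is a form of the tracial Positivstellensatz of \cite{KS08}, used as in the refutation of the Connes embedding conjecture in \cite{JNVWY,GH20}.

\subsection{Operator systems}

A bounded free spectrahedron is the matrix state space of a finite dimensional operator system, and its absolute extreme points are the finite dimensional boundary representations of that system \cite{KLS14,K19}. In this language, Theorem \ref{thm:main} says that no algorithm separates the systems which are completely normed by their finite dimensional boundary representations from those which have none. Boundary representations always completely norm the system \cite{DK15}, so the undecidability comes entirely from the requirement of finite dimension.

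\section{Appendix}

\subsection{Computing universal norms}

The following lemma is essentially contained in \cite{FNT14}. We include a short proof.

\begin{lemma}\label{lem:norm}
Given a polynomial $u$ over $\Q(i)$ in $12$ variables and a rational number $\eta$, it is decidable whether $\|u\|_\fA<\eta$.
\end{lemma}

\begin{proof}
Let $W$ be the set of words of length at most $\deg u$. Let $X$ be a tuple of symmetries on a Hilbert space and let $\xi$ be a unit vector. Compress $X$ to the span of the vectors $w(X)\xi$, $w\in W$, obtaining $X^0$. Put
\[
\tilde X_i=\bem X_i^0&(I-(X_i^0)^2)^{1/2}\\(I-(X^0_i)^2)^{1/2}&-X_i^0\eem.
\]
If $x_iv\in W$, then $X_i^0v(X)\xi=X_iv(X)\xi$ has the same norm as $v(X)\xi$. So $(I-(X_i^0)^2)^{1/2}$ annihilates $v(X)\xi$. By induction, $w(\tilde X)(\xi\oplus0)=w(X)\xi\oplus0$ for all $w\in W$. Thus $\|u\|_\fA$ is the maximum of $\|u(\tilde X)\|$ over symmetries of size at most $2|W|$, and Tarski's theorem applies.
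\end{proof}

\subsection{Monic pencils over $\Q(i)$}

\begin{lemma}\label{lem:monic}
Let $L$ be a pencil over $\Q(i)$ which is positive definite at a given rational point $x^0$. One can compute a monic pencil over $\Q(i)$, of twice the size, whose free spectrahedron is the translate of $\cD_L$ by $-x^0$.
\end{lemma}

\begin{proof}
Translate $x^0$ to the origin. By an $LDL^*$ factorization over $\Q(i)$, we may assume that the constant term is diagonal with positive rational entries. For each entry $b$, the four squares theorem gives $\alpha,\beta\in\Q(i)$ with $|\alpha|^2+|\beta|^2=1/b$. The matrix $U=\left(\begin{smallmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{smallmatrix}\right)$ satisfies $U^*(bI_2)U=I_2$. Hence $L\oplus L$ is congruent over $\Q(i)$ to a monic pencil.
\end{proof}

\begin{thebibliography}{JNVWY}

\bibitem[A69]{A69} W. Arveson: {\it Subalgebras of $C^*$-algebras}, Acta Math. {\bf 123} (1969) 141--224.

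\bibitem[A08]{A08} W. Arveson: {\it The noncommutative Choquet boundary}, J. Amer. Math. Soc. {\bf 21} (2008) 1065--1084.

\bibitem[CPW15]{CPW15} T.S. Cubitt, D. P\'erez-Garc\'ia, M.M. Wolf: {\it Undecidability of the spectral gap}, Nature {\bf 528} (2015) 207--211.

\bibitem[DK15]{DK15} K.R. Davidson, M. Kennedy: {\it The Choquet boundary of an operator system}, Duke Math. J. {\bf 164} (2015) 2989--3004.

\bibitem[DM05]{DM05} M.A. Dritschel, S.A. McCullough: {\it Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory {\bf 53} (2005) 159--168.

\bibitem[E20]{E20} E. Evert: {\it The Arveson boundary of a free quadrilateral is given by a noncommutative variety}, arXiv:2008.13250.

\bibitem[EH19]{EH19} E. Evert, J.W. Helton: {\it Arveson extreme points span free spectrahedra}, Math. Ann. {\bf 375} (2019) 629--653; arXiv:1806.09053.

\bibitem[EHKM18]{EHKM18} E. Evert, J.W. Helton, I. Klep, S. McCullough: {\it Extreme points of matrix convex sets, free spectrahedra and dilation theory}, J. Geom. Anal. {\bf 28} (2018); arXiv:1612.00025.

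\bibitem[EP25]{EP25} E. Evert, B. Passer: {\it Matrix convex sets over the Euclidean ball and polar duals of real free spectrahedra}, arXiv:2507.20325.

\bibitem[EPS24]{EPS24} E. Evert, B. Passer, T. \v{S}trekelj: {\it Extreme points of matrix convex sets and their spanning properties}, arXiv:2405.07924.

\bibitem[FMS21]{FMS21} H. Fu, C.A. Miller, W. Slofstra: {\it The membership problem for constant-sized quantum correlations is undecidable}, arXiv:2101.11087.

\bibitem[FNT14]{FNT14} T. Fritz, T. Netzer, A. Thom: {\it Can you compute the operator norm?}, Proc. Amer. Math. Soc. {\bf 142} (2014) 4265--4276.

\bibitem[GH20]{GH20} I. Goldbring, B. Hart: {\it The universal theory of the hyperfinite $\mathrm{II}_1$ factor is not computable}, arXiv:2006.05629.

\bibitem[HT05]{HT05} U. Haagerup, S. Thorbj{\o}rnsen: {\it A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. (2) {\bf 162} (2005) 711--775.

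\bibitem[JNVWY]{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen: {\it $\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[K19]{K19} T.-L. Kriel: {\it An introduction to matrix convex sets and free spectrahedra}, Complex Anal. Oper. Theory {\bf 13} (2019) 3251--3335.

\bibitem[KLS14]{KLS14} C. Kleski: {\it Boundary representations and pure completely positive maps}, J. Operator Theory {\bf 71} (2014) 45--62.

\bibitem[KPS18]{KPS18} S.-J. Kim, V. Paulsen, C. Schafhauser: {\it A synchronous game for binary constraint systems}, J. Math. Phys. {\bf 59} (2018) 032201.

\bibitem[KRS02]{KRS02} S.A. Kruglyak, V.I. Rabanovich, Yu.S. Samoilenko: {\it On sums of projections}, Funct. Anal. Appl. {\bf 36} (2002) 182--195.

\bibitem[KS08]{KS08} I. Klep, M. Schweighofer: {\it Connes' embedding conjecture and sums of Hermitian squares}, Adv. Math. {\bf 217} (2008) 1816--1837.

\bibitem[P22]{P22} B. Passer: {\it Complex free spectrahedra, absolute extreme points, and dilations}, Doc. Math. {\bf 27} (2022); arXiv:2108.09185.

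\bibitem[PNA10]{PNA10} S. Pironio, M. Navascu\'es, A. Ac\'in: {\it Convergent relaxations of polynomial optimization problems with noncommuting variables}, SIAM J. Optim. {\bf 20} (2010) 2157--2180.

\end{thebibliography}

\end{document}
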